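\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{defin}{Definition}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Lap}{\mathbf{L}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Efficient R\&D Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A research partnership between rivals spreads knowledge, but it weakens the incentive to produce it. In the Cournot model of Goyal and Moraga-Gonz\'alez (2001), the network that best resolves this trade-off has been studied among regular networks and in very small industries. We solve the planner's problem over all networks on $n$ firms when the research cost parameter $\gamma$ exceeds about $3n/4$. For even $n$, the efficient networks are exactly those in which every firm has $n/2$ partners. For large odd $n$ and $\gamma$ up to order $n^2$, the unique efficient architecture is the balanced complete bipartite network, which is not regular. A threshold linear in $n$ is necessary: if $\gamma/n$ is a constant between $1/4$ and $1/2$, these networks are dominated in large industries by networks that isolate a positive fraction of the firms.
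\end{abstract}

\section{Introduction}

Firms that compete in the product market often cooperate in research. Their agreements are typically bilateral and nonexclusive, so they form a network. This network determines how far each discovery travels. It also determines how much each firm invests, because a firm with many partners lowers the costs of many rivals. Which network should a social planner choose?

Goyal and Moraga-Gonz\'alez (2001) (GM hereafter) raise this question in a model with endogenous research effort and Cournot competition. They show that an intermediate degree is best among regular networks, and they examine asymmetric networks when there are three firms. To our knowledge, the problem over all networks on $n$ firms has remained open. Two features make it hard. First, welfare is not monotone in links, and a change in one link moves every firm's effort. Second, industry profit is convex in outputs, so the planner gains from making identical firms unequal. It is therefore unclear whether attention can be restricted to regular networks.

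In this paper, we compare every network with a benchmark in which each firm has $n/2$ partners. Unequal degrees reduce aggregate output, and they create a dispersion of outputs that raises profit. Proposition \ref{p-bound} bounds the loss from below and the gain from above by multiples of one statistic, the output-weighted sum of squared degree gaps. The bound is global: it applies however far the network is from the benchmark.

We use this bound to find the efficient networks. Let $\gamma e^2$ be the cost of effort $e$. If $n$ is even and $\gamma>n(3n+7)/(4(n-2))$, a network is efficient if and only if it is regular of degree $n/2$ (Proposition \ref{p-even}). If $n$ is odd, the benchmark is infeasible and the gain from asymmetry selects the architecture. For large $n$, and for $\gamma$ between about $3n/4$ and a constant multiple of $n^2$, the planner splits the firms into two groups of sizes $(n-1)/2$ and $(n+1)/2$ and links two firms exactly when they belong to different groups (Proposition \ref{p-odd}).

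Next, we turn to cheaper research. If $\gamma=\kappa n$ with $1/4<\kappa<1/2$, none of these networks is efficient in a large industry (Proposition \ref{p-excl}). Our threshold thus cannot be lowered by more than a factor of $3/2$. We do not determine the unrestricted optimum for $\kappa\le3/4$. For $3/8\le\kappa\le3/4$ we solve the problem asymptotically among networks in which each firm has fewer than $n/2$ partners (Proposition \ref{p-cap}).

Our paper belongs to the literature on R\&D networks that follows GM. Okatani and Takauchi (2010) compare the four architectures on three firms. A recent preprint (arXiv:2512.23337) extends the model to heterogeneous firms and studies pairwise stability. Efficiency over all networks is better understood in models without the strategic effect of links on effort. Westbrock (2010) and Billand et al.\ (2015) cover oligopolies in which each link yields a fixed cost reduction. K\"onig, Liu and Zenou (2019) let firms choose effort and output simultaneously. The efficient networks in these papers are nested split graphs, in which neighborhoods are ordered by inclusion. Our efficient networks are not nested.

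The paper also relates to work on games with local complementarities. Equilibrium outputs here are weighted Katz-Bonacich centralities, as in Ballester, Calv\'o-Armengol and Zenou (2006). For that game, Belhaj, Bervoets and Dero\"ian (2016) show that efficient networks are nested split graphs, and Sun, Zhao and Zhou (2021) show that a change of links is equivalent to an endogenously determined change of individual characteristics. Lemma \ref{l-equiv} uses the latter technique.

\section{R\&D networks: Theory}

\subsection{Setup}

\textsc{Baseline game}~ There are $n\ge3$ firms. A network is a symmetric zero-one matrix $\G=(g_{ij})$ with zero diagonal, and $d_i=\sum_jg_{ij}$ is the degree of firm $i$. First, each firm chooses an effort $e_i\ge0$ at cost $\gamma e_i^2$. Its marginal cost becomes $\bar c-e_i-\sum_jg_{ij}e_j$. Then the firms choose outputs $q_i$ and sell at the price $\alpha-Q$, where $Q=\sum_iq_i$. We normalize $\alpha-\bar c=1$. The Cournot outputs solve
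\begin{equation}\label{cournot}
q=\mu\one+(\I+\G)e,\qquad \mu\equiv1-Q.
\end{equation}
The payoff of firm $i$ in the effort game is $q_i^2-\gamma e_i^2$.\footnote{As in GM, the effort game is defined by these interior Cournot payoffs, and $\bar c$ is large enough for marginal costs to be positive in equilibrium.}

\medskip\noindent\textsc{The planner's problem}~ Welfare is the sum of consumer surplus and profits in equilibrium:
\begin{equation}\label{welfare}
W(\G)=\frac{Q^2}{2}+\sum_iq_i^2-\gamma\sum_ie_i^2 .
\end{equation}

\begin{defin}
A network is efficient if it maximizes $W$ over all networks on the $n$ firms.
\end{defin}

\noindent\textsc{Assumptions and notation}~ Write $N=n+1$ and
\[
w_i=\frac{n-d_i}{N},\qquad \tau_i=\frac{(d_i+1)w_i}{\gamma},\qquad t=\frac{N}{4\gamma}.
\]
By \eqref{cournot}, $w_i=\partial q_i/\partial e_i$. Since $(d_i+1)+(n-d_i)=N$, we have $\tau_i\le t$. We assume throughout that $\gamma>N/4$, that is, $t<1$. The Laplacian of $\G$ is $\Lap=\operatorname{diag}(d)-\G$. For every vector $x$,
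\begin{equation}\label{lap}
0\le x'\Lap x=\sum_{i<j}g_{ij}(x_i-x_j)^2\le\sum_{i<j}(x_i-x_j)^2\le n\,x'x .
\end{equation}

\begin{lem}\label{l-eq}
Every network has a unique equilibrium. It satisfies $e_i=w_iq_i/\gamma$ and $q=\mu x$, where
\begin{equation}\label{katz}
x=\Big(\I-\frac1\gamma(\I+\G)\operatorname{diag}(w)\Big)^{-1}\one,\qquad \mu=\frac{1}{1+\sum_ix_i}.
\end{equation}
Moreover, $q_i\ge\mu\ge(1-t)Q/n$ for every $i$, and $n/N\le Q<1$.
\end{lem}

In a regular network $w_i=w$ and $\tau_i=\tau$ are common to all firms, and Lemma \ref{l-eq} gives the symmetric equilibrium of GM:
\begin{equation}\label{regular}
Q=\frac{n}{N-\tau},\qquad W=\Big(\frac12+\frac1n-\frac{w^2}{n\gamma}\Big)Q^2 .
\end{equation}
Our benchmark is the value of these expressions at degree $n/2$, whether or not this is an integer:
\[
\tau_0=\frac{n(n+2)}{4N\gamma},\qquad Q_0=\frac{n}{N-\tau_0},\qquad A=\frac12+\frac1n-\frac{n}{4N^2\gamma},\qquad W_0=AQ_0^2 .
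\]

\subsection{Effects of the network on outputs}

Let $\delta_i=d_i-n/2$ be the degree gap of firm $i$. Define
\[
\Lambda=\sum_i\delta_i^2q_i,\qquad V=\sum_i\Big(q_i-\frac Qn\Big)^2,\qquad h_i=\frac{\delta_i(\delta_i+1)q_i}{N\gamma}.
\]
At the benchmark, each firm's cost reduction is $\tau_0$ times its own output. The next Lemma says that any other network acts on outputs like the benchmark combined with an endogenous shift $\Lap e+h$ in marginal costs.

\begin{lem}[Equivalent cost shifts]\label{l-equiv}
In the equilibrium of any network,
\begin{equation}\label{equiv}
(1-\tau_0)q=\mu\one-\Lap e-h,\qquad (N-\tau_0)(Q_0-Q)=\sum_ih_i .
\end{equation}
\end{lem}

The two shifts play different roles. The vector $h$ determines the loss of aggregate output. The vector $\Lap e$ sums to zero, so it only redistributes output among firms. By \eqref{lap}, this redistribution can be controlled without knowing who is linked to whom.

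\begin{lem}\label{l-var}
Suppose $\gamma>(n+3)/4$. In every network,
\[
V\le\vartheta\,\frac{Q\Lambda}{N^2\gamma},\qquad\text{where}\quad \vartheta\equiv\frac{4\gamma(n+2)+nN}{2n(4\gamma-n-3)} .
\]
\end{lem}

\subsection{Effects of the network on welfare}

Since $\sum_iq_i^2=Q^2/n+V$, dispersion enters welfare positively. Lemmas \ref{l-equiv} and \ref{l-var} allow us to weigh it against the loss of output.

\begin{pro}[A welfare bound for all networks]\label{p-bound}
Suppose $\gamma>(n+3)/4$. Let $\varepsilon_n=0$ if $n$ is even and $\varepsilon_n=1/n$ if $n$ is odd. Every network satisfies
\begin{equation}\label{bound}
W(\G)\le W_0-\frac{Q}{N^2\gamma}\big[(1-\vartheta)\Lambda-\varepsilon_nQ\big].
\end{equation}
Moreover, $\vartheta<1$ if and only if
\[
\gamma>\bar\gamma(n)\equiv\frac{n(3n+7)}{4(n-2)}=\frac{3n+13}{4}+\frac{13}{2(n-2)} .
\]
\end{pro}

\section{The efficient networks}

\subsection{An even number of firms}

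\begin{pro}\label{p-even}
Let $n\ge4$ be even and $\gamma>\bar\gamma(n)$. A network is efficient if and only if every firm has exactly $n/2$ partners. The maximal welfare is $W_0$.
\end{pro}

In this range, the restriction to regular networks in GM involves no loss. Efficiency depends only on degrees, and the complete bipartite network with two equal sides is one of the efficient networks. These networks also maximize consumer surplus: for even $n$ each $\delta_i$ is an integer, so $h_i\ge0$ and $Q\le Q_0$ by \eqref{equiv}.

\subsection{An odd number of firms}

When $n$ is odd, every degree gap is at least $1/2$ in absolute value. The degrees $(n-1)/2$ and $(n+1)/2$ are almost equally good, so the planner can create dispersion almost for free by using both. Let $\T_n$ denote the complete bipartite network whose sides have $(n-1)/2$ and $(n+1)/2$ firms.

\begin{pro}\label{p-odd}
For every $\kappa>3/4$ there are positive constants $n_0$, $C_0$ and $c_0$ such that the following holds for all odd $n\ge n_0$.
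\begin{enumerate}
\item[(i)] If $\gamma\ge\kappa n$, every efficient network satisfies $\sum_i(\delta_i^2-1/4)\le C_0$. In particular, all but a bounded number of firms have $(n\pm1)/2$ partners.
\item[(ii)] If $\kappa n\le\gamma\le c_0n^2$, then $\T_n$ is the unique efficient network up to relabelling.
\end{enumerate}
\end{pro}

The dispersion created by a given profile of degree gaps is largest when the upper bound in \eqref{lap} is tight, and this requires firms with different degrees to be linked. In $\T_n$, the firms with more partners are matched only with the firms that have fewer partners and hence stronger research incentives.\footnote{Some upper bound on $\gamma$ is needed in part (ii). For fixed $n$ and $\gamma\to\infty$, Lemma \ref{l-eq} gives $W=\text{const}+\sum_i[(n+2)w_i-(n+3)w_i^2]/(N^2\gamma)+O(\gamma^{-2})$. The summand peaks at $d_i=n/2-1/(n+3)$, so regular networks of degree $(n-1)/2$ eventually win whenever they exist.}

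\begin{ex}
Let $n=9$ and $\gamma=9$. Table \ref{tab} is computed from \eqref{welfare} and \eqref{katz}. The network $\T_9$ has a lower aggregate output than a regular network of degree four, but a higher welfare.
\begin{table}[h]
\caption{Output and welfare with nine firms}\label{tab}
\centering
\begin{tabular}{lcc}
\hline\hline
Network & $Q$ & $W$\\ \hline
Empty & 0.90909 & 0.49679\\
Complete & 0.90909 & 0.50495\\
Regular of degree four & 0.92571 & 0.52104\\
$\T_9$ & 0.92522 & 0.52108\\ \hline
\end{tabular}
\end{table}
\end{ex}

\section{Exclusion when research is cheap}

\subsection{The value of isolating firms}

In this section we measure welfare by $\Delta(\G)=N\,(W(\G)-1/2)$. For $p\in[1/2,1]$, a \emph{$p$-core network} has $\lceil pn\rceil$ firms whose common degree is the largest even integer below $n/2$. All other firms are isolated.

\begin{pro}\label{p-excl}
Fix $\kappa>1/4$, set $\gamma=\kappa n$, and let $n\to\infty$.
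\begin{enumerate}
\item[(i)] Both the largest value of $\Delta$ among regular networks and $\Delta(\T_n)$ converge to $1/(4\kappa)$.
\item[(ii)] For $p$-core networks, $\Delta$ converges to $4\kappa p/(4\kappa-1+p)^2$.
\end{enumerate}
Hence, if $\kappa<1/2$ and $n$ is large, neither $\T_n$ nor any regular network is efficient.
\end{pro}

When research is cheap, the planner prefers to concentrate production in a group of low-cost firms, even at the price of a lower aggregate output.

\subsection{Networks without hubs}

If no firm is linked to half of the industry, the threshold $1/2$ is exact.

\begin{pro}\label{p-cap}
Suppose $N/4<\gamma\le3N/4$ and $d_i<n/2$ for all $i$. Then
\[
\Delta(\G)\le t\quad\text{if } t\le\tfrac12,\qquad\qquad \Delta(\G)\le\frac{1}{4(1-t)}\quad\text{if } t\ge\tfrac12 .
\]
For $\gamma=\kappa n$ with $3/8\le\kappa\le3/4$, these bounds are attained as $n\to\infty$ by $p$-core networks with $p=\min\{1,4\kappa-1\}$.
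\end{pro}

Within this class, it is thus asymptotically optimal to include all firms when $1/2\le\kappa\le3/4$, and to isolate a fraction $2-4\kappa$ of them when $3/8\le\kappa\le1/2$.

\section{Extensions and concluding remarks}

\subsection{Spillovers between unlinked firms}

GM also allow a fraction $\beta$ of a firm's effort to reach firms that are not its partners. This replaces $g_{ij}$ by $g_{ij}+\beta(1-g_{ij})$ for $i\ne j$. Our welfare bound extends to such weighted networks.

\begin{corr}\label{c-spill}
Fix $\beta\in[0,1/2)$ and $\kappa>3/4$. There is a constant $C$ such that, for all large $n$ and all $\gamma\ge\kappa n$, the numbers of partners in every efficient network satisfy
\[
\frac1n\sum_i\Big(d_i-\frac{1-2\beta}{2(1-\beta)}\,n\Big)^2\le C .
\]
\end{corr}

\subsection{Concluding remarks}

We have determined the efficient networks in the GM model, with no restriction on architecture, over a range of research costs whose lower end is optimal up to a constant factor. Several questions remain. First, we do not know whether the conclusions of Propositions \ref{p-even} and \ref{p-odd} hold for $1/2<\gamma/n\le3/4$. By Proposition \ref{p-cap}, any network that improves on the limiting value of $\Delta$ must contain firms with at least $n/2$ partners. Second, the unrestricted optimum for $\gamma/n\le1/2$ is unknown. Third, for odd $n$ our result requires a large industry, and it identifies the architecture only for $\gamma\le c_0n^2$.

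\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{l-eq}:} Since $w_i<1<\gamma$, each payoff is strictly concave in own effort. So $e$ is an equilibrium if and only if $\gamma e_i=w_iq_i^+$ for all $i$, where $q_i^+=\max\{q_i,0\}$. Let $\mathbf{H}=(\I+\G)\operatorname{diag}(w)/\gamma$. This matrix is nonnegative, with column sums $\tau_j\le t<1$. In equilibrium, $q=\mu\one+\mathbf{H}q^+$.

If $\mu\le0$, then $q^+\le\mathbf{H}q^+$, and summing coordinates gives $q^+=0$. Then $\mu=1-Q\ge1$, a contradiction. Hence $q_i\ge\mu>0$ and $q=\mu(\I-\mathbf{H})^{-1}\one$. Together with $\mu+Q=1$, this gives \eqref{katz}. Conversely, that profile satisfies the equilibrium conditions. Finally, $Q=n\mu+\sum_j\tau_jq_j$ lies between $n\mu$ and $n\mu+tQ$, which gives the stated bounds. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{l-equiv}:} We have $\I+\G=\operatorname{diag}(d_i+1)-\Lap$ and
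\[
(d_i+1)e_i=\tau_iq_i=\frac{(n/2+1+\delta_i)(n/2-\delta_i)}{N\gamma}\,q_i=\tau_0q_i-h_i .
\]
Substituting into \eqref{cournot} gives the first identity. Summing it, with $\one'\Lap=0$ and $\mu=1-Q$, gives $(N-\tau_0)Q=n-\sum_ih_i$. This is the second identity. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{l-var}:} Let $\bar q=Q/n$, $v=q-\bar q\one$ and $z_i=\delta_iq_i$. Then $e=(nq-2z)/(2N\gamma)$. Multiplying the first identity in \eqref{equiv} by $v'$ yields
\[
(1-\tau_0)V=-q'\Lap e-v'h .
\]
Since $(nq-z)'\Lap(nq-z)\ge0$, inequality \eqref{lap} gives
\[
-q'\Lap e=\frac{2q'\Lap z-n\,q'\Lap q}{2N\gamma}\le\frac{z'\Lap z}{2nN\gamma}\le\frac{z'z}{2N\gamma}.
\]
Also $-N\gamma\,v'h=\bar q\Lambda-z'z-v'z$, and $-v'z\le NV/2+z'z/(2N)$. Therefore
\[
N\Big[\gamma(1-\tau_0)-\frac12\Big]V\le\bar q\Lambda-\frac{n}{2N}\,z'z .
\]
Since $\tau_0\le t$, the bracket is at least $\gamma-(n+3)/4>0$. By Lemma \ref{l-eq}, $z'z\ge(1-t)\bar q\Lambda$. Hence
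\[
V\le\frac{(n+2+nt)\,\bar q\Lambda}{2N^2\,(\gamma-(n+3)/4)}=\vartheta\,\frac{Q\Lambda}{N^2\gamma}.
\]
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p-bound}:} Let $Z=\sum_i\delta_iq_i$. By the Cauchy-Schwarz inequality,
\[
\gamma\sum_ie_i^2\ge\frac\gamma n\Big(\sum_ie_i\Big)^2=\frac{(nQ-2Z)^2}{4nN^2\gamma}\ge\frac{nQ^2}{4N^2\gamma}-\frac{QZ}{N^2\gamma}.
\]
So $W\le AQ^2+V+QZ/(N^2\gamma)$. By Lemma \ref{l-equiv},
\[
Q_0^2-Q^2\ge2Q(Q_0-Q)=\frac{2Q(\Lambda+Z)}{N\gamma(N-\tau_0)} .
\]
Define $\rho=2AN/(N-\tau_0)$. Since $1\le2A\le1+2/n$ and $0<\tau_0<1$, we have $1\le\rho\le1+4/n$. Combining these inequalities gives
\[
W_0-W\ge\frac{Q}{N^2\gamma}\big[\Lambda+(\rho-1)(\Lambda+Z)\big]-V .
\]
Now $\Lambda+Z=\sum_i\delta_i(\delta_i+1)q_i$. This is nonnegative if all $\delta_i$ are integers, and it is always at least $-Q/4$. Thus $(\rho-1)(\Lambda+Z)\ge-\varepsilon_nQ$, and \eqref{bound} follows from Lemma \ref{l-var}. The condition $\vartheta<1$ rearranges to $4\gamma(n-2)>n(3n+7)$. \hfill$\Box$

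\medskip
\noindent\textbf{Proof of Proposition \ref{p-even}:} Regular networks of degree $n/2$ exist, and they have welfare $W_0$ by \eqref{regular}. Every other network has $\Lambda>0$, because all outputs are positive. Since $\bar\gamma(n)>(n+3)/4$, Proposition \ref{p-bound} gives $W<W_0$ for such a network. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p-odd}:} Throughout, $n$ is odd and large, and $\gamma\ge\kappa n$. The letters $c$ and $C$ denote positive constants that depend only on $\kappa$ and may change from line to line. We have $t\le1/3$. We also have $\vartheta\le1-c$, because $\vartheta$ decreases in $\gamma$ and tends to $(4\kappa+1)/(8\kappa-2)<1$ when $\gamma=\kappa n$.

Products of vectors are taken coordinatewise. We write $\av{x}=\frac1n\sum_ix_i$ and $\|x\|_p=\av{|x|^p}^{1/p}$, with $\|x\|_\infty=\max_i|x_i|$. Set
\[
\sigma=\frac{n^3}{N^2\gamma},\qquad b=\frac{n^2}{2N\gamma},\qquad \cL=\frac{\Lap}{n},\qquad \Pi=\I-\frac{\one\one'}{n},\qquad \R=\big((1-\tau_0)\I+b\cL\big)^{-1}.
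\]
The ratios $\sigma/(4t)$, $b/(2t)$ and $\tau_0/t$ depend only on $n$ and tend to one. The matrices $\I-\cL$ and $\I-\Pi$ are doubly stochastic. Hence, for every $p$, the operator norms of $\cL$ and $\Pi$ are at most $2$. Expanding $\R$ in powers of $\I-\cL$ shows that its norm is at most $1/(1-\tau_0)\le3/2$.

\smallskip
\emph{Step 1: An exact decomposition of welfare.} Define $y$ by $q=(Q/n)(\one+y/n)$, so that $\av y=0$. Let
\[
u=y-2\delta-\frac{2\delta y}{n},\qquad k=\delta(\delta+\one)\Big(\one+\frac yn\Big),\qquad r=\cL(\delta y)-\Pi k .
\]
Then $e=Q(n\one+u)/(2nN\gamma)$ and $h=Qk/(nN\gamma)$. Applying $\Pi$ to the first identity in \eqref{equiv} gives $(1-\tau_0)y=-b\cL u-(2b/n)\Pi k$. Equivalently,
\begin{equation}\label{yeq}
y=y^\circ+\frac{2b}{n}\R r,\qquad y^\circ\equiv2b\,\R\cL\delta .
\end{equation}
Equation \eqref{welfare} and the second identity in \eqref{equiv} give $W=Q^2(A+X/n^3)$ and $Q=Q_0/(1+Y/n^3)$, where
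\[
X=\av{y^2}+\sigma\Big\langle\delta\Big(\one+\frac yn\Big)\Big\rangle-\frac{\sigma\av{u^2}}{4n},\qquad Y=\frac{\sigma N\av k}{N-\tau_0}.
\]
Let $\Omega(\G)=n^3(W(\G)-W_0)/Q_0^2$ and $\eta=Y/n^3$. Then $\Omega=X-2AY+\psi/n^3$ with
\[
\psi=\frac{AY^2(3+2\eta)-XY(2+\eta)}{(1+\eta)^2}.
\]
Using $2AY=\rho\sigma\av k$ and \eqref{yeq}, we obtain
\begin{equation}\label{decomp}
\Omega=\Phi+\frac En,\qquad \Phi=\av{(y^\circ)^2}-\sigma\av{\delta^2},
\end{equation}
where
\begin{equation}\label{err}
E=2b\av{(y+y^\circ)\,\R r}-\sigma\av{\delta^2y}-\sigma n(\rho-1)\av k-\frac{\sigma\av{u^2}}{4}+\frac{\psi}{n^2}.
\end{equation}

\emph{Step 2: Bounds on the remainder.} Let $K=\|\delta\|_\infty$. We claim that
\begin{equation}\label{e1}
\av{\delta^2}\le C\quad\Longrightarrow\quad|E|\le C\sigma K .
\end{equation}
Since $|\delta_i|\ge1/2$, we have $|\delta_i+1|\le3|\delta_i|$. As $K\le n$, it follows that $\|k\|_p+\|r\|_p\le CK(\|\delta\|_p+\|y\|_p)$. The hypothesis gives $K\le C\sqrt n$. So \eqref{yeq} implies $\|y^\circ\|_p+\|y\|_p\le C\sigma\|\delta\|_p$ for $p\in\{2,\infty\}$. Consequently,
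\[
\|r\|_2\le CK,\qquad|\av{\delta^2y}|\le CK,\qquad|\av k|+\av{u^2}\le C,\qquad|X|+|Y|\le C\sigma .
\]
Since $0\le n(\rho-1)\le4$, substituting into \eqref{err} proves \eqref{e1}.

Next, for two networks $\G$ and $\hat\G$, let
\[
D(\G,\hat\G)=\|\delta-\hat\delta\|_1+\frac{1}{n^2}\sum_{i<j}|g_{ij}-\hat g_{ij}| .
\]
We claim that
\begin{equation}\label{e2}
\|\delta\|_\infty+\|\hat\delta\|_\infty\le C\quad\Longrightarrow\quad|E-\hat E|\le C\sigma D(\G,\hat\G).
\end{equation}
Under this hypothesis, the vectors $y$, $y^\circ$, $u$, $k$ and $r$ of both networks are bounded by $C$ in the maximum norm. Changing one link changes two coordinates of $\cL x$, each by at most $2\|x\|_\infty/n$. Hence $\|(\cL-\hat\cL)x\|_1\le4D\|x\|_\infty$. The identity $\R-\hat\R=b\,\R(\hat\cL-\cL)\hat\R$ gives $\|(\R-\hat\R)x\|_1\le CD\|x\|_\infty$. Therefore
\[
\|y^\circ-\hat y^\circ\|_1\le CD,\qquad\|\R r-\hat\R\hat r\|_1\le C\big(D+\|y-\hat y\|_1\big).
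\]
By \eqref{yeq}, $\|y-\hat y\|_1\le CD$. It follows that $X$, $Y$ and each average in \eqref{err} differ between the two networks by at most $CD$. The first four terms of \eqref{err} have coefficients at most $C\sigma$. The partial derivatives of $\psi$ in $X$ and $Y$ are at most $C\sigma$ in absolute value when $|X|+|Y|\le C\sigma$. This proves \eqref{e2}.

\smallskip
\emph{Step 3: The main term.} We have $y^\circ=f(\cL)\delta$ with $f(\lambda)=2b\lambda/(1-\tau_0+b\lambda)$. By \eqref{lap}, the eigenvalues of $\cL$ lie in $[0,1]$. On this interval,
\[
f(1)^2-f(\lambda)^2\ge f(1)\,\frac{2b(1-\tau_0)(1-\lambda)}{(1-\tau_0+b)(1-\tau_0+b\lambda)}\ge c\sigma^2(1-\lambda).
\]
The matrix $n(\Pi-\cL)$ is the Laplacian of the complement of $\G$. Expanding $\Pi\delta$ in eigenvectors of $\cL$ therefore gives
\begin{equation}\label{spec}
\av{(y^\circ)^2}\le f(1)^2\big(\av{\delta^2}-\av\delta^2\big)-\frac{c\sigma^2}{n^2}\sum_{i<j}(1-g_{ij})(\delta_i-\delta_j)^2 .
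\end{equation}
In $\T_n$ we have $\delta_i=\pm1/2$ and $\av\delta=-1/(2n)$. Unlinked firms have equal degrees there, so $\cL\delta=\Pi\delta$ and \eqref{spec} holds with equality.

For an arbitrary network, let $P=\{i:\delta_i>0\}$, and let $M$ be the number of unlinked pairs with one firm in $P$ and one outside $P$. Define
\[
\Gamma(\G)=\Big(\av{\delta^2}-\frac14\Big)+\Big(\av\delta^2-\frac1{4n^2}\Big)+\frac{M}{n^2}.
\]
All three terms are nonnegative, because each $\delta_i$ and also $\sum_i\delta_i$ is half an odd integer. Further, $f(1)\ge c\sigma$ and
\[
\frac{f(1)^2}{\sigma}=(1+o(1))\frac{4t}{(1+t)^2}\le\frac34+o(1).
\]
Thus \eqref{spec} implies
\begin{equation}\label{gap}
\Phi(\T_n)-\Phi(\G)\ge c\sigma\Big(\av{\delta^2}-\frac14\Big)\qquad\text{and}\qquad\Phi(\T_n)-\Phi(\G)\ge c\sigma^2\,\Gamma(\G).
\end{equation}

\emph{Step 4: Proof of (i).} Let $\G$ be efficient. By \eqref{decomp} and \eqref{e1}, $\Omega(\T_n)\ge-C\sigma$, so $W(\G)\ge W_0-C/(N^2\gamma)$. Proposition \ref{p-bound} then gives $Q\Lambda\le C$. By Lemma \ref{l-eq}, $\Lambda\ge(1-t)Q\av{\delta^2}$ and $Q\ge n/N$. Hence $\av{\delta^2}\le C$, and \eqref{e1} applies to $\G$. From $\Omega(\G)\ge\Omega(\T_n)$ and the first inequality in \eqref{gap}, we get
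\[
K^2-\frac14\le\sum_i\Big(\delta_i^2-\frac14\Big)\le CK .
\]
So $K\le C$, and (i) follows.

\smallskip
\emph{Step 5: Proof of (ii).} Let $\G$ be efficient and write $\Gamma=\Gamma(\G)$. We first show that some labelled copy $\T$ of $\T_n$ satisfies $D(\G,\T)\le C\Gamma$. Since $K\le C$, this holds for every copy if $\Gamma>1/100$. Suppose $\Gamma\le1/100$. We have
\[
\sum_i\Big(|\delta_i|-\frac12\Big)\le\sum_i\Big(\delta_i^2-\frac14\Big)\le n\Gamma .
\]
Hence $\big||P|-n/2\big|\le n|\av\delta|+n\Gamma\le0.12\,n$, and at most $n\Gamma$ firms have $|\delta_i|>1/2$. So at least $n/4$ firms have $\delta_i=1/2$, and at least $n/4$ have $\delta_i=-1/2$.

Let $\ell=|P|-(n-1)/2$. If $\ell>0$, every firm with $\delta_i=-1/2$ is unlinked to at least $\ell$ firms in $P$. If $\ell<0$, every firm with $\delta_i=1/2$ is unlinked to at least $|\ell|$ firms outside $P$. In both cases $|\ell|\le4M/n\le4n\Gamma$. Move $|\ell|$ firms into or out of $P$ to obtain a set of size $(n-1)/2$, and let $\T$ be the complete bipartite network between this set and its complement.

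The degrees in $\G$ and $\T$ differ by at most $n\Gamma+|\ell|\le5n\Gamma$ in total. So their numbers of links differ by at most $5n\Gamma/2$. At most $M+|\ell|n\le5n^2\Gamma$ links of $\T$ are missing from $\G$. The two networks therefore differ in at most $13n^2\Gamma$ links, and $D(\G,\T)\le18\Gamma$.

Now \eqref{decomp}, \eqref{e2} and the second inequality in \eqref{gap} give
\[
0\le\Omega(\G)-\Omega(\T)\le-\sigma\Gamma\Big(c\sigma-\frac Cn\Big).
\]
If $\gamma\le c_0n^2$, then $\sigma n\ge1/(2c_0)$, so the last factor is positive for $c_0$ small enough. Hence $\Gamma=0$, so $D(\G,\T)=0$ and $\G=\T$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p-excl}:} With $x$ as in \eqref{katz}, let $s=x-\one$, $S_1=\sum_is_i/N$ and $S_2=\sum_is_i^2/N$. Then $\mu=1/(N(1+S_1))$. Substituting $Q=1-\mu$ and $q=\mu x$ into \eqref{welfare} gives
\begin{equation}\label{Delta}
\Delta(\G)=\frac{S_1+S_2-\frac1N\big(\frac12+\frac1\gamma\sum_iw_i^2x_i^2\big)}{(1+S_1)^2}.
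\end{equation}
Let $t^*=1/(4\kappa)$. If the row sums of $\mathbf{H}$ on a component lie in $[a_1,a_2]$ with $a_2<1$, the Neumann series gives $1/(1-a_1)\le x_i\le1/(1-a_2)$ on that component. The row sums are $t^*+O(1/n)$ on a component whose degrees are all $n/2+O(1)$, and they are $O(1/n)$ at isolated firms. For $p$-core networks, it follows that $S_1\to pt^*/(1-t^*)$ and $S_2\to p\,(t^*)^2/(1-t^*)^2$. Thus
\[
\Delta\to\frac{pt^*}{(1-t^*+pt^*)^2}=\frac{4\kappa p}{(4\kappa-1+p)^2}.
\]
This proves (ii). The same computation with $p=1$ applies to $\T_n$. In any regular network $x_i=1/(1-\tau)$, so $\Delta=\tau+O(1/n)\le t^*+O(1/n)$ uniformly in the degree. Since $1$-core networks are regular, (i) follows.

The limit in (ii) is strictly decreasing for $p\ge4\kappa-1$. If $\kappa<1/2$, its value at $p=\max\{1/2,4\kappa-1\}$ therefore exceeds $1/(4\kappa)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p-cap}:} We keep the notation of the previous proof. Since $d_i\le(n-1)/2$, we have $a_i\equiv w_i-1/2\ge0$. Also $\tau_i=t(1-4a_i^2)$. Let $\zeta_i=a_ix_i\ge0$. Substituting $\I+\G=\operatorname{diag}(d_i+1)-\Lap$ into \eqref{katz} gives
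\[
(1-t)s_i-t=-4t\,a_i^2x_i-\frac1\gamma\Big[\Lap\Big(\frac x2+\zeta\Big)\Big]_i .
\]
Since $(x+\zeta)'\Lap(x+\zeta)\ge0$ and $\zeta\ge0$,
\[
s'\Lap\Big(\frac x2+\zeta\Big)=\frac12x'\Lap x+x'\Lap\zeta\ge-\frac12\zeta'\Lap\zeta\ge-\frac12\sum_id_i\zeta_i^2 .
\]
Multiplying the first display by $s_i$ and summing, we obtain
\[
N\big[(1-t)S_2-tS_1\big]\le\sum_ia_i^2x_i\Big(\frac{d_ix_i}{2\gamma}-4ts_i\Big).
\]
All firms have $w_jx_j\ge1/2$, so $s_i\ge d_i/(2\gamma)$. Moreover $d_i/(2\gamma)\le t$. Hence $d_ix_i/(2\gamma)\le(1+t)s_i\le4ts_i$, because $t\ge1/3$. It follows that $(1-t)S_2\le tS_1$, and \eqref{Delta} gives
\[
\Delta\le\frac{S_1}{(1-t)(1+S_1)^2}\le\frac1{4(1-t)} .
\]
Finally, $\sum_is_i=\sum_i\tau_ix_i\le t\sum_ix_i$ implies $S_1\le t/(1-t)$. If $t\le1/2$, this is at most one. Since $S_1/(1+S_1)^2$ is increasing on $[0,1]$, we get $\Delta\le t$. The last claim follows from Proposition \ref{p-excl} (ii). \hfill$\Box$

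\medskip
\noindent\textbf{Proof of Corollary \ref{c-spill}:} The proofs of Lemmas \ref{l-eq}--\ref{l-var} and of \eqref{bound} with $\varepsilon_n=1/n$ use only that $\G$ is symmetric, with zero diagonal and entries in $[0,1]$. They therefore apply to the weighted network. Its degree gaps are
\[
\delta_i=d_i+\beta(n-1-d_i)-\frac n2=(1-\beta)(d_i-d^*)-\beta,\qquad d^*=\frac{1-2\beta}{2(1-\beta)}\,n .
\]
Take a regular network whose degree is an even integer within $2$ of $d^*$. It has $|\delta_i|\le3$, so \eqref{regular} gives $W\ge W_0-C/(N^2\gamma)$. For an efficient network, \eqref{bound} then implies $Q\Lambda\le C$. By Lemma \ref{l-eq}, $\frac1n\sum_i\delta_i^2\le C$, which gives the claim. \hfill$\Box$

\end{document}
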